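\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,xcolor,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\si}{\boldsymbol\sigma}
\newcommand{\step}[1]{\par\smallskip{\color{blue}Step #1}\ }
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title[Concentration for eigenvalue sums]{Concentration for eigenvalue sums of Dirac-Coulomb operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

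\begin{document}

\begin{abstract}
Ammari and Qiu recently showed that, among nonnegative measures $\mu$ on $\R^3$ of total charge $G\leq1$, a point charge minimizes the lowest gap eigenvalue of $D_m-\mu*|\cdot|^{-1}$. We obtain sharp inequalities of this kind for the whole sequence $\lambda_1\leq\lambda_2\leq\cdots$ of gap eigenvalues. If $G$ lies below a universal constant, then point charges are the only minimizers of $\lambda_1+\cdots+\lambda_n$, for every $n$. For every $G<1$, they are the only maximizers of $\sum_j(m-\lambda_j)^s$ when $s$ is large enough. The first result rests on the fact that an optimal measure sits at maxima of the potential of its electrons. We exclude two distinct maxima by a comparison with hydrogen at large separation and by a weighted kinetic energy estimate at small separation. The second result follows from a coercive form of the two-center resolvent estimate.
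\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix a mass $m>0$ and write $D_m=-i\al\cdot\nabla+m\beta$ for the free Dirac operator in $L^2(\R^3;\C^4)$. To a nonnegative Borel measure $\mu$ on $\R^3$ we associate
\[
V_\mu(x)=\int\frac{d\mu(y)}{|x-y|},\qquad G=\mu(\R^3)\in(0,1],
\]
and the distinguished self-adjoint realization $H_\mu$ of $D_m-V_\mu$. Its spectrum in $(-m,m)$ consists of eigenvalues $\lambda_1(\mu)\leq\lambda_2(\mu)\leq\cdots$, repeated according to multiplicity and converging to $m$; see \cite{ELSI,ELSII}. For a point charge we put $\lambda_j^G:=\lambda_j(G\delta_0)$. These are the Sommerfeld levels
\begin{equation}\label{sommerfeld}
m\Bigl(1+\frac{G^2}{(N-k+\sqrt{k^2-G^2})^2}\Bigr)^{-1/2},\qquad 1\leq k\leq N,
\end{equation}
of multiplicity $4k$ if $k<N$ and $2N$ if $k=N$; see \cite[Section~7.4]{Thaller}. Ammari and Qiu \cite[Theorem~1.1 and Corollary~1.2]{AQ} proved the concentration inequality
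\begin{equation}\label{AQ}
\lambda_1(\mu)\geq\lambda_1^G=m\sqrt{1-G^2},
\end{equation}
with equality only for point charges.

Our purpose is to pass from one electron to arbitrarily many. By the Pauli principle, $\lambda_1(\mu)+\cdots+\lambda_n(\mu)$ is the ground state energy of $n$ non-interacting relativistic electrons in the field of $\mu$. The first result says that the united atom minimizes this energy, in a range of charges that does not depend on $n$ or on the shape of $\mu$.

\begin{theorem}\label{thm:sums}
There are universal constants $G_0,c_0>0$ with the following property. If $m>0$ and $\mu\geq0$ has total charge $G\in(0,G_0]$, then for every $n\geq1$
\begin{equation}\label{sums}
\sum_{j=1}^n\lambda_j(\mu)\geq\sum_{j=1}^n\lambda_j^G
+c_0\,m\iint\min\{1,Gm|x-y|\}^2\,d\mu(x)\,d\mu(y).
\end{equation}
In particular, each partial sum is minimized by the point charges and by no other measure.
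\end{theorem}

This gives the optimal Lieb--Thirring constant in the class of Coulomb potentials of charge $G$, for every exponent for which that constant is finite.

\begin{corollary}\label{cor:convex}
Under the hypotheses of Theorem~\ref{thm:sums},
$\sum_{j\leq n}\Phi(m-\lambda_j(\mu))\leq\sum_{j\leq n}\Phi(m-\lambda_j^G)$
for every $n$ and every nondecreasing convex function $\Phi$ on $[0,\infty)$. Moreover, for every $s>3/2$,
\begin{equation}\label{moments}
\sum_{j=1}^\infty\bigl(m-\lambda_j(\mu)\bigr)^s\leq\sum_{j=1}^\infty\bigl(m-\lambda_j^G\bigr)^s<\infty,
\end{equation}
with equality only for point charges.
\end{corollary}

For high moments, no smallness of the charge is needed.

\begin{theorem}\label{thm:moments}
For every $G\in(0,1)$ there is $s_G<\infty$ such that \eqref{moments} holds for all $s\geq s_G$, all $m>0$ and all $\mu\geq0$ of total charge $G$. Equality holds if and only if $\mu$ is a point charge.
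\end{theorem}

Inequality \eqref{AQ} is the limit $s\to\infty$ of \eqref{moments}, so Theorem~\ref{thm:moments} strengthens it at every subcritical charge. We have not computed $G_0$ or $s_G$. We expect the point charge to minimize all partial sums for every $G\leq1$, but we do not prove this; see Remark~\ref{rem:open}.

For two centers, the inequality \eqref{AQ} was conjectured by Klaus \cite{Klaus} and by Briet and Hogreve \cite{BH}, who treated small equal charges. Esteban, Lewin and S\'er\'e posed the problem for general measures \cite{ELSI,ELSII,ELSsurvey}. In \cite{ELSII} they showed that an optimal measure for $\lambda_1$ exists, and that it is carried by the set where the potential of the electron is maximal. We borrow this optimality condition. The solution in \cite{AQ} goes through a two-center bound for the free resolvent, recalled in \eqref{twocenter}, on which our proof of Theorem~\ref{thm:moments} relies. All these comparisons concern the first eigenvalue. For radial $\mu$, Newton's theorem and the min-max principle give $\lambda_j(\mu)\geq\lambda_j^G$ for all $j$. We know of no earlier sharp inequality involving the higher Dirac eigenvalues of a general measure.

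It is natural to consider sums, since already in the non-relativistic ion $\mathrm H_2^+$ the level $2p\sigma_u$ drops below its united-atom value. For Schr\"odinger operators, an eigenvalue sum is an infimum of affine functions of $\mu$, and the united atom is optimal by concavity. This argument is classical \cite{NT}, and it is refined in \cite{LS,Lieb}. For Dirac operators the negative continuum contributes to the second variation with the opposite sign. Concavity is left open in \cite{ELSII} even for $\lambda_1$, and we do not use it.

\subsection{Main idea of proof}

For Theorem~\ref{thm:sums} we minimize the eigenvalue sum, with a small penalty, over the measures in a ball. Let $\rho$ be the density of the first $n$ eigenfunctions of a minimizer, and let $U=\rho*|\cdot|^{-1}$. Up to the penalty, every point of the support is a maximum of $U$. It suffices to show that there cannot be two such points $A$ and $B$.

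In Section~\ref{sec:uniform} we bound $\rho$ uniformly in $n$ and $\mu$. It follows in Section~\ref{sec:large} that the eigenfunctions almost minimize the hydrogenic energy centered at $A$, and also the one centered at $B$. This forces $|A-B|$ to be small compared with the Bohr radius $(Gm)^{-1}$.

The non-relativistic comparison cannot finish the proof, because its gain vanishes with $|A-B|$ while its error does not. Nor can we expand $U$ to second order, since $\rho$ is unbounded at a point nucleus for every $G>0$. Instead, in Section~\ref{sec:small} we write the second difference of $U$ exactly as an integral of a potential term minus the kinetic energy density, against a nonnegative weight. The singular part of the potential term is $V_\mu^2\rho$, and that of the kinetic term is at most $\frac12V_\mu^2\rho$. Thus the singularity has a favorable sign at every scale, and the value of $U$ at the midpoint exceeds the mean of its values at $A$ and $B$.

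For Theorem~\ref{thm:moments}, we show in Section~\ref{sec:all} that an excited level can fall below its atomic value only by a controlled multiple of $\lambda_1(\mu)-\lambda_1^G$. For large $s$ the ground level then dominates. The theorems are proved in Section~\ref{sec:proofs}. Two routine operator lemmas are deferred to Appendix~\ref{app}.

\section{Notation and preliminaries}

\subsection{Notation and conventions}
We use the standard representation
\[
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},
\]
and write $p=-i\nabla$, $R_E=(D_m-E)^{-1}$ and $r_y=|x-y|$. The open ball of center $y$ and radius $R$ is $\B(y,R)$, and $\B_R=\B(0,R)$. An unmarked norm is an $L^2$ norm or an operator norm on $L^2$. For a weight $w\geq0$ we put $\|u\|_w^2=\int w|u|^2$. If $\nu$ is a probability measure, the Hardy inequalities give
\begin{equation}\label{hardy}
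\|V_\nu u\|\leq2\|\nabla u\|,\qquad
\|V_\nu^{1/2}u\|\leq C\|u\|_{H^{1/2}},\qquad
\|r_y^{-t}u\|\leq C_t\|u\|_{H^t}
\end{equation}
for $0<t<3/2$. The antiunitary map $\psi\mapsto\operatorname{diag}(\sigma_2,\sigma_2)\overline\psi$ commutes with $H_\mu$ and has square $-I$. Hence $\lambda_1(\mu)=\lambda_2(\mu)$.

\subsection{Results from the literature}
Besides \eqref{AQ}, we use four estimates. The first is the two-center bound
\begin{equation}\label{twocenter}
\|r_B^{-1/2}R_E\,r_A^{-1/2}\|\leq\frac m{\sqrt{m^2-E^2}},\qquad 0\leq E<m,\quad A,B\in\R^3.
\end{equation}
It is \cite[Theorem~1.3]{AQ} for $A\neq B$, and follows from \cite{CPV} for $A=B$.

The second is the kinetic Lieb--Thirring inequality \cite{LT}. If finitely many $u_j\in H^1(\R^3;\C^4)$ satisfy $\sum_j|u_j\rangle\langle u_j|\leq I$, then
\begin{equation}\label{LT}
\int\Bigl(\sum_j|u_j|^2\Bigr)^{5/3}\leq C\sum_j\|\nabla u_j\|^2.
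\end{equation}

The third concerns $\mathcal R:=\nabla(\al\cdot p)^{-1}$, where $\al\cdot p$ is regarded as a unitary map from $\dot H^1$ onto $L^2$. The entries of $\mathcal R$ are combinations of products of Riesz transforms, and $(1+|x|)^{-1}$ is an $A_2$ weight. By \cite[Chapter~V]{Stein} and scaling,
\begin{equation}\label{CZ}
\|\mathcal Ru\|_w\leq C\|u\|_w\qquad\text{for }w=(|x|+a)^{-1},
\end{equation}
with $C$ independent of $a>0$.

The fourth is due to Frank and Merz \cite[Theorem~1.3]{FM}. Let $m=1$, and let $\rho^G$ be the sum of $|\psi|^2$ over an orthonormal basis of gap eigenfunctions of $H_{G\delta_0}$. Then
\begin{equation}\label{FM}
\rho^G(x)\leq C_G\bigl(|x|^{2\sqrt{1-G^2}-2}\,\mathbf 1_{|x|\leq1}+|x|^{-3/2}\,\mathbf 1_{|x|>1}\bigr).
\end{equation}

\subsection{Bohr units}\label{sec:bohr}
In this subsection and in Sections~\ref{sec:uniform}--\ref{sec:small}, we assume $G\leq1/4$, and all constants are universal. Let $\nu$ be the image of $\mu/G$ under $x\mapsto Gmx$, and put $v=V_\nu$. Then $(H_\mu-m)/(mG^2)$ is unitarily equivalent to
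\[
G^{-1}\al\cdot p+G^{-2}(\beta-1)-v,
\]
which is self-adjoint on $H^1$ by \eqref{hardy}. We define
\[
E_j=\frac{\lambda_j(\mu)-m}{mG^2},\qquad S_n(\nu)=\sum_{j=1}^nE_j.
\]
By \eqref{AQ} we have $-1\leq E_j<0$. Choose any orthonormal eigenfunctions $\psi_j=(\phi_j,\chi_j)$ for $E_1,\dots,E_n$. They satisfy
\begin{equation}\label{system}
\si\cdot p\,\chi_j=G(E_j+v)\phi_j,\qquad
\si\cdot p\,\phi_j=\bigl(2G^{-1}+G(E_j+v)\bigr)\chi_j.
\end{equation}
Their density, kinetic density and potential are
\[
\rho=\sum_{j\leq n}|\psi_j|^2,\qquad
\tau=\sum_{j\leq n}|\nabla\psi_j|^2,\qquad
U(y)=\int\frac\rho{r_y}.
\]

\begin{lemma}\label{lem:variation}
The function $S_n$ is continuous for the narrow convergence of probability measures. For every $y\in\R^3$,
\[
\limsup_{t\downarrow0}\frac{S_n((1-t)\nu+t\delta_y)-S_n(\nu)}t\leq\int U\,d\nu-U(y).
\]
\end{lemma}

This lemma is proved in Appendix~\ref{app}.

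\section{Bounds uniform in the number of electrons}\label{sec:uniform}

We start from a local energy identity. Set
\[
Q=\sum_{j\leq n}\bigl[2(E_j+v)+G^2(E_j+v)^2\bigr]|\psi_j|^2.
\]
Since $-1\leq E_j<0$,
\begin{equation}\label{Qbounds}
(G^2v^2-2)\rho\leq Q\leq(G^2v^2+2v)\rho.
\end{equation}

\begin{lemma}\label{lem:identity}
For every bounded real Lipschitz function $w$,
\begin{equation}\label{identity}
\frac12\int\nabla w\cdot\nabla\rho=\int w\,(Q-\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf D=\al\cdot p+G^{-1}\beta$ and $q_j=G^{-1}+G(E_j+v)$. Then $\mathsf D\psi_j=q_j\psi_j$ and $\mathsf D(w\psi_j)=wq_j\psi_j-i(\al\cdot\nabla w)\psi_j$. The matrix $i\al\cdot\nabla w$ is anti-Hermitian, so
\[
\operatorname{Re}\langle\mathsf D(w\psi_j),\mathsf D\psi_j\rangle=\int wq_j^2|\psi_j|^2.
\]
Since $\mathsf D^2=-\Delta+G^{-2}$, the left side also equals
\[
\int\Bigl(w|\nabla\psi_j|^2+\tfrac12\nabla w\cdot\nabla|\psi_j|^2+G^{-2}w|\psi_j|^2\Bigr).
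\]
Summing over $j$ gives \eqref{identity}.
\end{proof}

\begin{proposition}\label{prop:uniform}
For all $\nu$, $n$, $y\in\R^3$ and $R\geq1$,
\begin{gather}
\int_{\B(y,R)}\rho\leq CR^{3/2},\qquad \int_{\B(y,R)}\tau\leq CR^{1/2},\label{u1}\\
\int\frac\rho{r_y^2}+\int v^2\rho+\sum_{j\leq n}E_j^2\leq C,\label{u2}\\
\sum_{j\leq n}\Bigl(\|\chi_j\|_{H^1(\B(y,2))}^2+\int\frac{|\chi_j|^2}{r_y}\Bigr)\leq CG^2.\label{u3}
\end{gather}
Moreover, $|U(y)-U(z)|\leq C|y-z|$ for all $y,z$.
\end{proposition}

\begin{proof}
\step{1. Proof of \eqref{u1}.}
Let $M=\sup_z\int_{\B(z,R)}\rho$, which is at most $n$. Take a Lipschitz function $0\leq\theta\leq1$ that equals one on $\B(y,R)$, vanishes outside $\B(y,2R)$, and satisfies $|\nabla\theta|\leq1/R$. Put $T=\sum_j\|\nabla(\theta\psi_j)\|^2$. We use \eqref{identity} with $w=\theta^2$, then \eqref{Qbounds} and \eqref{hardy}, and cover $\B(y,2R)$ by boundedly many balls of radius $R$. This gives
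\[
T=\int\theta^2Q+\int|\nabla\theta|^2\rho\leq4G^2T+2\int v\theta^2\rho+CR^{-2}M.
\]
Minkowski's inequality gives $\|v\|_{L^{5/2}(\B(y,2R))}\leq CR^{1/5}$, and \eqref{LT} gives $\|\theta^2\rho\|_{L^{5/3}}\leq CT^{3/5}$. As $4G^2\leq1/4$, the inequalities of H\"older and Young yield
\[
T\leq C(R^{1/2}+R^{-2}M),\qquad
\int_{\B(y,R)}\rho\leq CR^{6/5}T^{3/5}\leq C(R^{3/2}+M^{3/5}).
\]
Taking the supremum over $y$, we find $M\leq CR^{3/2}$, and then $T\leq CR^{1/2}$.

\step{2. Proof of \eqref{u2}.}
With $R=1$, Hardy's inequality gives $\int_{\B(y,1)}\rho/r_y^2\leq4T\leq C$. The rest of this integral is bounded by summing \eqref{u1} over dyadic annuli. Since $v^2\leq\int r_y^{-2}\,d\nu(y)$, we also get $\int v^2\rho\leq C$. Next,
\[
G^{-1}\leq\|\mathsf D\psi_j\|\leq G^{-1}+GE_j+G\|v\psi_j\|,
\]
so $E_j^2\leq\|v\psi_j\|^2$, and \eqref{u2} follows. The Lipschitz bound is a consequence of \eqref{u2} and $|r_y^{-1}-r_z^{-1}|\leq|y-z|/(r_yr_z)$.

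\step{3. Proof of \eqref{u3}.}
The second equation in \eqref{system} gives $\sum_j|\chi_j|^2\leq3G^2\tau$. By \eqref{u1} and a dyadic sum, $\sum_j\int_{r_y\geq1}|\chi_j|^2/r_y\leq CG^2$. Now take $\theta$ as above with $R=2$. The first equation in \eqref{system} gives
\[
\|\nabla(\theta\chi_j)\|=\|\si\cdot p\,(\theta\chi_j)\|\leq G\|\theta(1+v)\psi_j\|+\||\nabla\theta|\chi_j\|.
\]
Hence $\sum_j\|\theta\chi_j\|_{H^1}^2\leq CG^2$. Hardy's inequality then controls the region $r_y\leq1$.
\end{proof}

\section{The large-separation regime: comparison with hydrogen}\label{sec:large}

Let $h_y=-\frac12\Delta-r_y^{-1}$ in $L^2(\R^3;\C^2)$. Its eigenvalues $e_1\leq e_2\leq\cdots$ are the numbers $-1/(2N^2)$, with multiplicity $2N^2$. Put $\Sigma_n=e_1+\cdots+e_n$. The next lemma says that one state cannot be nearly optimal for two different nuclei.

\begin{lemma}\label{lem:hydrogen}
There is $c_1>0$ with the following property. Let $n\geq2$, and let $\Gamma$ be an operator of rank at most $n$, with range in $H^1$ and $0\leq\Gamma\leq I$. Then
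\[
\Tr h_y\Gamma+\Tr h_z\Gamma\geq2\Sigma_n+c_1\min\{1,|y-z|\}^2\qquad(y,z\in\R^3).
\]
\end{lemma}

\begin{proof}
\step{1.} Let $\varphi_y$ be $\pi^{-1/2}e^{-r_y}$ times a fixed unit spinor, and let $\Pi_y=\mathbf 1_{[1,\infty)}(h_y)$. Put $e=e_{n+1}\in[-1/8,0)$. Since $\Tr\Gamma\leq n$ and $\Sigma_n=ne-\Tr(h_y-e)_-$,
\begin{align*}
\Tr h_y\Gamma-\Sigma_n&\geq\Tr(h_y-e)_+\Gamma+\Tr(h_y-e)_-(I-\Gamma)\\
&\geq\Tr\Pi_y\Gamma+\tfrac38\langle\varphi_y,(I-\Gamma)\varphi_y\rangle.
\end{align*}
The same holds at $z$. On the other hand,
\[
\|\Pi_z\varphi_y\|\leq\|\Pi_z\Gamma\|+\|(I-\Gamma)\varphi_y\|
\leq(\Tr\Pi_z\Gamma)^{1/2}+\langle\varphi_y,(I-\Gamma)\varphi_y\rangle^{1/2}.
\]
By translation invariance, it remains to prove that $\|\Pi_0\varphi_y\|\geq c\min\{1,|y|\}$.

\step{2.} The function $y\mapsto\|\Pi_0\varphi_y\|$ is continuous and radial. Every element of $\ker\Pi_0$ lies in $\Dom(h_0^2)$, and $\Dom(h_0)=H^2$ consists of continuous functions. For $y\neq0$, the function $h_0\varphi_y=(r_y^{-1}-r_0^{-1}-\frac12)\varphi_y$ is unbounded near $y$. Thus $\Pi_0\varphi_y\neq0$.

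As $y\to0$, the quotient $\|\Pi_0\varphi_y\|/|y|$ tends to $\|\Pi_0\partial_1\varphi_0\|$. This limit is positive because $\partial_1\varphi_0$ is discontinuous. As $|y|\to\infty$, the operator $h_{-y}$ tends to $-\frac12\Delta$ in the strong resolvent sense. Hence $\|\Pi_0\varphi_y\|=\|\Pi_{-y}\varphi_0\|$ tends to $\|\mathbf 1_{[1,\infty)}(-\frac12\Delta)\varphi_0\|>0$. These three facts give the claim.
\end{proof}

\begin{proposition}\label{prop:large}
For all $\nu$, $n\geq2$ and $y,z\in\R^3$,
\[
c_1\min\{1,|y-z|\}^2\leq2\bigl(S_n(\nu)-S_n(\delta_0)\bigr)+2\int U\,d\nu-U(y)-U(z)+CG^2.
\]
\end{proposition}

\begin{proof}
The operator $\Gamma=\sum_{j\leq n}|\phi_j\rangle\langle\phi_j|$ is a compression of a projection of rank $n$, so Lemma~\ref{lem:hydrogen} applies to it. By \eqref{u3},
\[
\Tr h_y\Gamma\leq\tfrac12\int\tau-U(y)+CG^2,
\]
and likewise at $z$. By \eqref{identity} with $w=1$ and by \eqref{u2},
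\[
\tfrac12\int\tau=\tfrac12\int Q\leq S_n(\nu)+\int U\,d\nu+CG^2.
\]
Finally, $(N-k+\sqrt{k^2-G^2})^2+G^2\leq N^2$. So each of the $2N^2$ levels \eqref{sommerfeld} with a given $N$ is at most $m\sqrt{1-G^2/N^2}\leq m-mG^2/(2N^2)$. This shows that $S_n(\delta_0)\leq\Sigma_n$. Inserting these bounds into Lemma~\ref{lem:hydrogen} proves the proposition.
\end{proof}

\section{The small-separation regime: second differences of the potential}\label{sec:small}

Take any point as the origin, fix a unit vector $e$, and define
\[
\mathcal D(a)=\frac{2U(0)-U(ae)-U(-ae)}{a^2},\qquad a>0.
\]
We show that a lower bound for $\mathcal D$ at one scale persists at all smaller scales.

\begin{proposition}\label{prop:small}
There is $G_1\in(0,1/4]$ such that, for all $G\leq G_1$, all $\nu$ and $n$, and all $0<a\leq\ell\leq1/4$,
\[
\mathcal D(a)\geq\mathcal D(\ell)-C\bigl(\ell^{1/4}+G^2/\ell\bigr).
\]
\end{proposition}

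\subsection{An integral representation}
Consider the bounded Lipschitz function
\[
\omega_a(x)=a^{-2}\bigl(|x-ae|+|x+ae|-2|x|\bigr).
\]
Since $\Delta r_y=2/r_y$ and $\psi_j\in H^1$, we have $U(y)=-\frac12\int\nabla r_y\cdot\nabla\rho$. Lemma~\ref{lem:identity} therefore gives
\begin{equation}\label{rep}
\mathcal D(a)=\int\omega_a\,(Q-\tau).
\end{equation}
Put $w=(|x|+a)^{-1}$ and $\mathcal C=\{x:|x\cdot e|\leq|x|/2\}$, and let $x^\perp$ be the component of $x$ orthogonal to $e$. Then
\begin{gather}
c\,w\mathbf 1_{\mathcal C}\leq\omega_a\leq Cw,\label{omega1}\\
\Bigl|\omega_a(x)-\frac{|x^\perp|^2}{|x|^3}\Bigr|\leq\frac{Ca^2}{|x|^3}\qquad(|x|\geq2a).\label{omega2}
\end{gather}
Indeed, \eqref{omega2} is Taylor's formula for $t\mapsto|x-te|$. Together with $0\leq\omega_a\leq2/a$, it gives the upper bound in \eqref{omega1}. For the lower bound, let $0\neq x\in\mathcal C$ and keep only the range $|t|\leq\frac12\min\{a,|x|\}$ in
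\[
\omega_a(x)=a^{-2}\int_{-a}^a(a-|t|)\frac{|x^\perp|^2}{|x-te|^3}\,dt.
\]

The weight $\omega_a$ degenerates along the axis. The following lemma compensates for this.

\begin{lemma}\label{lem:cone}
For $u\in H^1$ we have $\|vu\|_w^2\leq C\|vu\|_{\omega_a}^2+C\|\nabla u\|_w^2$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the mean of $u$ over $\B_R\cap\mathcal C$, a set which fills half of $\B_R$. By the Poincar\'e inequality, extension from the ball and \eqref{hardy},
\[
\int_{\B_R}v^2|u-\bar u|^2\leq C\int_{\B_R}|\nabla u|^2,
\]
with $C$ independent of $R$ by scaling. Next, $\|r_y^{-1}\|_{L^2(\B_R)}\leq CR^{3/2}/(R+|y|)$, while $r_y^{-1}\geq1/(R+|y|)$ on $\B_R$. Integrating against $\nu$ gives $\|v\|_{L^2(\B_R)}\leq CR^{3/2}\inf_{\B_R}v$. Hence $\int_{\B_R}v^2|\bar u|^2\leq C\int_{\B_R\cap\mathcal C}v^2|u|^2$, and
\[
\int_{\B_R}v^2|u|^2\leq C\int_{\B_R\cap\mathcal C}v^2|u|^2+C\int_{\B_R}|\nabla u|^2.
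\]
Multiply by $1/R$ and sum over $R=2^ka$, $k\geq0$. The function $\sum_RR^{-1}\mathbf 1_{\B_R}$ is comparable to $w$, so \eqref{omega1} gives the result.
\end{proof}

\subsection{The singular part of the kinetic energy}
Fix $\theta\in C_c^\infty(\B_2;[0,1])$ with $\theta=1$ on $\B_1$, and let $\Psi=(\theta\psi_j)_{j\leq n}$. For such families, operators act on each member, and squares of moduli and norms are summed over $j$. By \eqref{system},
\begin{gather*}
\al\cdot p\,\Psi=Gv\Psi+F,\\
F_j=\theta\bigl(GE_j\psi_j+2G^{-1}(0,\chi_j)\bigr)-i(\al\cdot\nabla\theta)\psi_j.
\end{gather*}
Proposition~\ref{prop:uniform} gives $\|F\|_{H^1}+\|v\Psi\|\leq C$. We split $\Psi=\Psi^{\rm r}+\Psi^{\rm s}$, where
\[
\Psi^{\rm r}=(\al\cdot p)^{-1}F,\qquad \Psi^{\rm s}=G(\al\cdot p)^{-1}(v\Psi).
\]
Then
\begin{equation}\label{split}
\|\nabla\Psi^{\rm r}\|_{H^1}+\|\Psi^{\rm r}\|_{L^\infty}\leq C,\qquad\|\nabla\Psi^{\rm s}\|\leq CG.
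\end{equation}
For the $L^\infty$ bound, note that the kernel of $(\al\cdot p)^{-1}$ has norm $(4\pi)^{-1}|x-y|^{-2}$, and that $|F|$ is supported in $\B_2$ and bounded in $L^6$.

What matters in the next lemma is that the first constant is less than one.

\begin{lemma}\label{lem:singular}
There is $G_1\in(0,1/4]$ such that, for $G\leq G_1$ and every $a>0$,
\[
\|\nabla\Psi^{\rm s}\|_{\omega_a}^2\leq\tfrac34G^2\|v\Psi\|_{\omega_a}^2+CG^2.
\]
\end{lemma}

\begin{proof}
\step{1.} Since $\nabla\Psi=\mathcal R(Gv\Psi+F)$ and $w\leq|x|^{-1}$, the estimates \eqref{CZ} and \eqref{hardy} give $\|\nabla\Psi\|_w\leq CG\|v\Psi\|_w+C$. All these norms are finite because $w$ is bounded. Inserting Lemma~\ref{lem:cone}, we obtain for small $G$
\begin{equation}\label{gradw}
\|\nabla\Psi\|_w\leq CG\|v\Psi\|_{\omega_a}+C.
\end{equation}

\step{2.} Consider the vector field
\[
Z(x)=\frac12\int\frac{x-y}{|x-y|}\,d\nu(y).
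\]
We have $|Z|\leq1/2$, and the matrix $\nabla Z$ is symmetric with trace $v$. The Hilbert--Schmidt norm of $\nabla(x/|x|)$ is $\sqrt2/|x|$, so $|\nabla Z|\leq v/\sqrt2$. In particular $(\al\cdot Z)\Psi\in H^1$, and the Clifford relations give
\[
\al\cdot p\,\bigl(i(\al\cdot Z)\Psi\bigr)=v\Psi+Y,\qquad Y:=\sum_k\alpha_k(\al\cdot Z)\partial_k\Psi.
\]
Applying $\mathcal R$ to this identity, we get
\[
G^{-1}\partial_k\Psi^{\rm s}=i(\al\cdot\partial_kZ)\Psi+i(\al\cdot Z)\partial_k\Psi-\mathcal R_kY.
\]
Here $\sum_k|(\al\cdot\partial_kZ)\Psi|^2=|\nabla Z|^2|\Psi|^2\leq\frac12v^2|\Psi|^2$ and $|Y|\leq|\nabla\Psi|$. By \eqref{omega1}, \eqref{CZ} and \eqref{gradw},
\[
G^{-1}\|\nabla\Psi^{\rm s}\|_{\omega_a}\leq2^{-1/2}\|v\Psi\|_{\omega_a}+C\|\nabla\Psi\|_w
\leq(2^{-1/2}+CG)\|v\Psi\|_{\omega_a}+C.
\]
Choose $G_1$ so small that also $2^{-1/2}+CG_1\leq4/5$. Since $(4/5)^2<3/4$, the lemma follows by squaring.
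\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}
Put $r=\ell^{1/2}$, so that $2\ell\leq r\leq1$. We split \eqref{rep} at $|x|=r$. On $\B_r$ we have $\rho=|\Psi|^2$ and $\tau=|\nabla\Psi|^2$.

\step{1. The inner region at scale $a$.}
On $\B_r$ we have $\tau\leq\frac43|\nabla\Psi^{\rm s}|^2+4|\nabla\Psi^{\rm r}|^2$ and $\omega_a\leq Cr/|x|^2$. Outside $\B_r$ we have $\omega_a\leq C/r$. Lemma~\ref{lem:singular}, \eqref{split} and Hardy's inequality give
\[
\int_{\B_r}\omega_a\tau\leq G^2\|v\Psi\|_{\omega_a}^2+CG^2+Cr
\leq G^2\int_{\B_r}\omega_av^2\rho+C(r+G^2/r).
\]
Also $\int_{\B_r}\omega_a\rho\leq Cr$ by \eqref{u2}. The lower bound in \eqref{Qbounds} now cancels the singular term:
\begin{equation}\label{in1}
\int_{\B_r}\omega_a(Q-\tau)\geq-C(r+G^2/r).
\end{equation}

\step{2. The inner region at scale $\ell$.}
By \eqref{split} and Hardy's inequality, $\||x|^{-1}\Psi\|_{L^2(\B_r)}\leq C(r^{1/2}+G)$. Since $\omega_\ell\leq C\min\{|x|^{-1},\ell^{-1}\}$, the upper bound in \eqref{Qbounds} and the Cauchy--Schwarz inequality give
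\begin{equation}\label{in2}
\int_{\B_r}\omega_\ell(Q-\tau)\leq\int_{\B_r}\omega_\ell(2v+G^2v^2)\rho\leq C(r^{1/2}+G+G^2/\ell).
\end{equation}

\step{3. The outer region.}
By \eqref{omega2}, $|\omega_a-\omega_\ell|\leq C\ell^2|x|^{-3}$ for $|x|\geq r$. Since $|Q|\leq C(1+v^2)\rho$, Proposition~\ref{prop:uniform} gives
\begin{equation}\label{out}
\int_{|x|\geq r}|\omega_a-\omega_\ell|\,(|Q|+\tau)\leq C\ell^2r^{-3}=C\ell^{1/2}.
\end{equation}
The proposition follows from \eqref{rep}, \eqref{in1}--\eqref{out} and $G\leq\ell+G^2/\ell$. \qed

\section{Arbitrary subcritical charge}\label{sec:all}

We return to the original units and take $m=1$, which is no restriction by scaling. Fix $G\in(0,1)$. In this section constants may depend on $G$, but on nothing else. We write
\[
\gamma=\sqrt{1-G^2},\quad \bar\mu=\mu/G,\quad V_A=G/r_A,\quad D=D_1,\quad H_A=H_{G\delta_A},
\]
so that $V_\mu=\int V_A\,d\bar\mu(A)$. We also put
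\[
b_j=1-\lambda_j(\mu),\qquad b_j^G=1-\lambda_j^G,\qquad g=\lambda_1(\mu)-\gamma\geq0.
\]
The aim of this section is the following estimate.

\begin{proposition}\label{prop:excited}
There are $C,q>0$ such that $b_j-b_j^G\leq Cg\,b_j^{-q}$ for every $j$ and every $\mu$ of total charge $G$.
\end{proposition}

We use three properties of the resolvent, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:resolvent}
\textup{(i)} $H_\mu$ extends to an isomorphism $H^{1/2}\to H^{-1/2}$. This map and its inverse have norm at most $C$.

\textup{(ii)} $\sum_jb_j^4\leq C$.

\textup{(iii)} For some $\vartheta\in(0,1/2)$, $H_0^{-1}$ is bounded from $L^2$ to $H^{1/2+\vartheta}$.
\end{lemma}

\subsection{A coercive two-center estimate}
By \eqref{twocenter}, the form
\[
\mathcal Q_{AB}[\psi]=\int(V_A+V_B)|\psi|^2-2\operatorname{Re}\langle V_B\psi,R_\gamma V_A\psi\rangle,\qquad\psi\in H^{1/2},
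\]
is nonnegative. Both weights act here on the same spinor, and this yields a remainder.

\begin{lemma}\label{lem:coercive}
For all $A,B\in\R^3$ and $\psi\in H^{1/2}$,
\[
\mathcal Q_{AB}[\psi]\geq c\min\{1,|A-B|\}^{2\gamma}\int V_A|\psi|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $a=|A-B|>0$. Set $T=V_B^{1/2}R_\gamma V_A^{1/2}$, $f=V_A^{1/2}\psi$ and $h=V_B^{1/2}\psi$. Then $\|T\|\leq1$, and
\[
\xi^2:=\mathcal Q_{AB}[\psi]=\|f\|^2+\|h\|^2-2\operatorname{Re}\langle h,Tf\rangle.
\]

\step{1. Large $a$.}
For $X\in\{A,B\}$ we have $V_X\leq4/a$ outside $\B(X,a/4)$, and $V_X^{1/2}R_\gamma$ is bounded. For $a\geq1$, the kernel of $R_\gamma$ between the two balls is $O(e^{-Ga/2})$. Estimating that part in the Hilbert--Schmidt norm gives $\|T\|\leq C(a^{-1/2}+a^2e^{-Ga/2})$. Thus there is $a_1$ such that $\|T\|\leq1/2$ for $a\geq a_1$, and the claim holds in this range. From now on $a\leq a_1$.

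\step{2. Removal of two small balls.}
Put $u=R_\gamma V_A\psi$ and $u'=R_\gamma V_B\psi$. As $T$ is a contraction, both $\|h-Tf\|$ and $\|f-T^*h\|$ are at most $\xi$. In other words,
\begin{equation}\label{close}
\|V_B^{1/2}(\psi-u)\|\leq\xi,\qquad\|V_A^{1/2}(\psi-u')\|\leq\xi.
\end{equation}
In particular $\|f\|\leq\|h\|+\xi\leq\|V_B^{1/2}u\|+2\xi$. Since $u=R_0V_A\psi+\gamma R_0u$, the bound \eqref{twocenter} at $E=0$ gives $\|V_B^{1/2}u\|\leq G\|f\|+C\|u\|$. Because $G<1$, we conclude that $\|f\|\leq C(\xi+\|u\|)$.

Let $0<\kappa\leq1/16$. Take a smooth function $0\leq\theta\leq1$ that vanishes where $\min\{r_A,r_B\}\leq\kappa a$, equals one where $\min\{r_A,r_B\}\geq2\kappa a$, and satisfies $|\nabla\theta|\leq2/(\kappa a)$. By \eqref{hardy},
\[
\|(1-\theta)u\|\leq C(\kappa a)^{1/2}\|u\|_{H^{1/2}}\leq C(\kappa a_1)^{1/2}\|f\|.
\]
We fix $\kappa$, depending only on $G$, so small that this term can be absorbed. Then
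\begin{equation}\label{fbound}
\|f\|\leq C(\xi+\|\theta u\|).
\end{equation}

\step{3. The estimate on the shells.}
Let $\mathcal S$ be the union of the two shells $\kappa a/2<r_X<4\kappa a$, $X\in\{A,B\}$. On $\mathcal S$ the functions $V_A$, $V_B$ and $|V_A-V_B|$ are comparable to $1/a$, and $V_A-V_B$ has constant sign on each shell. By \eqref{close},
\[
\|\psi-u\|_{L^2(\mathcal S)}+\|u-u'\|_{L^2(\mathcal S)}\leq Ca^{1/2}\xi.
\]
Choose $\zeta\in C_c^\infty(\mathcal S;[0,1])$ with $\zeta=1$ on $\supp\nabla\theta$ and $|\nabla\zeta|\leq C/a$. Put $\varphi=\operatorname{sgn}(V_A-V_B)\zeta^2u$. Since $(D-\gamma)u=V_A\psi$,
\[
|(D-\gamma)\varphi|\leq Ca^{-1}\zeta\,(|u|+|\psi-u|).
\]
In particular $\varphi\in H^1$. Testing the equation $(D-\gamma)(u-u')=(V_A-V_B)\psi$ with $\varphi$, we find
\begin{align*}
\frac ca\|\zeta u\|^2&\leq\langle\varphi,(V_A-V_B)u\rangle\\
&=\langle(D-\gamma)\varphi,u-u'\rangle-\langle\varphi,(V_A-V_B)(\psi-u)\rangle\\
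&\leq\frac Ca\bigl(\|\zeta u\|+a^{1/2}\xi\bigr)a^{1/2}\xi.
\end{align*}
Hence $\|\zeta u\|\leq Ca^{1/2}\xi$.

\step{4. Comparison with the atomic ground state.}
We have
\[
(H_A-\gamma)(\theta u)=\theta V_A(\psi-u)-i(\al\cdot\nabla\theta)u=:V_A^{1/2}k.
\]
Since $V_A\leq CV_B$ on $\supp\theta$, \eqref{close} and Step~3 give $\|k\|\leq C\xi$. Let $\psi^0$ be the orthogonal projection of $\theta u$ onto $\ker(H_A-\gamma)$. Then
\[
(I-\gamma H_A^{-1})(\theta u-\psi^0)=H_A^{-1}V_A^{1/2}k.
\]
On the orthogonal complement of this kernel, $I-\gamma H_A^{-1}\geq1-\gamma/\lambda_3^G>0$. Together with Lemma~\ref{lem:resolvent}(i), this gives first $\|\theta u-\psi^0\|\leq C\xi$, and then $\|\theta u-\psi^0\|_{H^{1/2}}\leq C\xi$.

The atomic ground states satisfy $|\psi^0|=c\|\psi^0\|r_A^{\gamma-1}e^{-Gr_A}$; see \cite[Section~7.4]{Thaller}. As $\theta u$ vanishes on $\B(A,\kappa a)$,
\[
a^{2\gamma}\|\psi^0\|^2\leq C\int_{\B(A,\kappa a)}V_A|\psi^0-\theta u|^2\leq C\xi^2.
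\]
Therefore $\|\theta u\|\leq Ca^{-\gamma}\xi$, and \eqref{fbound} gives $\|f\|\leq Ca^{-\gamma}\xi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:excited}}
Since $0<b_j<1$, we may assume that $g$ is smaller than a constant of our choice. In particular, let $g\leq(1-\gamma)/2$.

\step{1. Choice of the origin.}
Let $\psi$ be a normalized eigenfunction for $\lambda=\lambda_1(\mu)$, so that $\psi=R_\lambda V_\mu\psi$. By \eqref{hardy}, this equation implies $\int V_\mu|\psi|^2\geq c$. It also gives
\begin{align*}
\frac12\iint\mathcal Q_{AB}[\psi]\,d\bar\mu(A)\,d\bar\mu(B)
&=\langle V_\mu\psi,(R_\lambda-R_\gamma)V_\mu\psi\rangle\\
&=g\,\langle\psi,(D-\lambda)R_\gamma\psi\rangle\leq2g.
\end{align*}
By Lemma~\ref{lem:coercive}, some point $A$ satisfies $\int\min\{1,|y-A|\}^{2\gamma}\,d\bar\mu(y)\leq Cg$. Let $\mathcal A=\B(A,1)$; for small $g$ we have $\bar\mu(\mathcal A)\geq1/2$. If $\gamma\leq1/2$, we take $A$ as the origin. If $\gamma>1/2$, we take the barycenter of $\bar\mu|_{\mathcal A}$, and Jensen's inequality gives $|A|^{2\gamma}\leq Cg$. In both cases $\mathcal A\subset\B_2$ and
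\begin{equation}\label{center}
\bar\mu(\R^3\setminus\mathcal A)+\int_{\mathcal A}|y|^{2\gamma}\,d\bar\mu+\Bigl|\int_{\mathcal A}y\,d\bar\mu\Bigr|\leq Cg.
\end{equation}

\step{2. Displacement of the nucleus.}
Put $W_y=V_y-V_0$. This operator is bounded from $H^{1/2}$ to $H^{-1/2}$, uniformly in $y$. By \eqref{hardy} and duality,
\begin{equation}\label{Wy}
\|W_yu\|_{H^{-1/2}}^2\leq C\int\frac{W_y^2}{V_0+V_y}|u|^2\leq C\int\frac{|y|^2|u|^2}{r_0r_y(r_0+r_y)}.
\end{equation}
As $|y|\leq r_0+r_y$, the last weight is at most $|y|^{2\vartheta}(r_0^{-1-2\vartheta}+r_y^{-1-2\vartheta})$. Lemma~\ref{lem:resolvent}(iii) thus gives
\begin{equation}\label{W1}
\|W_yH_0^{-1}\|_{L^2\to H^{-1/2}}\leq C\min\{1,|y|\}^\vartheta.
\end{equation}

Let $P=\mathbf 1_{(-1,1)}(H_0)$, and let $u\in\Ran P$ be normalized. Then $|u|^2\leq\rho^G$, and both $u$ and $H_0u$ are bounded in $H^{1/2}$. We insert \eqref{FM} into \eqref{Wy} for $|y|\leq1/2$. The region $|x|>1$ contributes $O(|y|^2)$. The region $|x|\leq1$ contributes $O(|y|^{2\gamma})$ by scaling, the rescaled integral over $\R^3$ being finite because $0<\gamma<1$. Hence
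\begin{equation}\label{W2}
\|W_yu\|_{H^{-1/2}}\leq C\min\{1,|y|\}^\gamma.
\end{equation}

For $|y|\leq2$ let $\mathsf T_yu=u(\cdot+y)$ and $d=\mathsf T_yu-u$. Since $H_0\mathsf T_y=\mathsf T_y(H_0-W_y)$,
\[
H_0d=(\mathsf T_y-I)H_0u-\mathsf T_yW_yu.
\]
The first term on the right is $O(|y|)$ in $H^{-1/2}$. So $\|d\|_{H^{1/2}}\leq C|y|^\gamma$, by \eqref{W2} and Lemma~\ref{lem:resolvent}(i). Next,
\[
\langle u,W_yu\rangle=\langle u,H_0u\rangle-\langle\mathsf T_yu,H_0\mathsf T_yu\rangle
=-2\operatorname{Re}\langle H_0u,d\rangle-\langle d,H_0d\rangle.
\]
The last term is $O(|y|^{2\gamma})$. The function $y\mapsto\langle H_0u,d\rangle$ vanishes at $y=0$, and its gradient is $\langle H_0u,\nabla u\rangle+\langle H_0u,\nabla d\rangle=\langle H_0u,\nabla u\rangle+O(|y|^\gamma)$. Since $1+\gamma>2\gamma$, there is a vector $L_u$ with $|L_u|\leq C$ such that
\begin{equation}\label{W3}
|\langle u,W_yu\rangle-L_u\cdot y|\leq C|y|^{2\gamma}\qquad(|y|\leq2).
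\end{equation}

\step{3. Comparison of the inverses.}
Let $W=V_\mu-V_0=\int W_y\,d\bar\mu(y)$ and $X=H_\mu^{-1}-H_0^{-1}$. Then
\[
X=H_\mu^{-1}WH_0^{-1}=H_0^{-1}WH_0^{-1}+H_0^{-1}WH_\mu^{-1}WH_0^{-1}.
\]
Integrate \eqref{W1}--\eqref{W3} against $\bar\mu$, and use \eqref{center} and Jensen's inequality. This gives
\[
\|X\|\leq Cg^{\vartheta/2},\qquad\|XP\|\leq Cg^{1/2},\qquad\|PXP\|\leq Cg.
\]
Since $H_0^{-1}\leq I$ on $\ker P$, it follows that for every $t>0$
\[
H_\mu^{-1}-I\leq\bigl(H_0^{-1}-I+Cg(1+t^{-1})\bigr)P+(\|X\|+t)(I-P).
\]
The positive eigenvalues of $H_\mu^{-1}-I$ are $t_j=1/\lambda_j(\mu)-1$, and we denote those of $H_0^{-1}-I$ by $t_j^G$. The min-max principle gives
\[
t_j\leq\max\bigl\{t_j^G+Cg(1+t^{-1}),\ \|X\|+t\bigr\}.
\]
Note that $b_j=t_j/(1+t_j)$. If $t_j>2\|X\|$, we take $t=t_j/2$ and obtain
\[
b_j-b_j^G\leq(t_j-t_j^G)_+\leq Cg/b_j.
\]
Otherwise $b_j\leq Cg^{\vartheta/2}$, so that $b_j-b_j^G\leq1\leq Cg\,b_j^{-2/\vartheta}$. The proposition holds with $q=2/\vartheta$. \qed

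\section{Proof of Theorems \ref{thm:sums} and \ref{thm:moments}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
We use the units of Section~\ref{sec:bohr}, so constants are again universal. Since $S_1=S_2/2$, we may assume $n\geq2$. Let $\eta\in(0,G_1]$ be a constant to be chosen, and suppose $G\leq\eta$.

\step{1. The optimality condition.}
Put $f(x)=|x|^2/(1+|x|^2)$. Fix a closed ball $\mathcal B$, and minimize
\[
\mathcal F(\nu)=S_n(\nu)-\eta^2\iint f(x-y)\,d\nu(x)\,d\nu(y)
\]
over the probability measures on $\mathcal B$. A minimizer $\nu$ exists by Lemma~\ref{lem:variation} and compactness. Comparison with a point mass gives $S_n(\nu)\leq S_n(\delta_0)+\eta^2$.

Let $\widetilde U=U+2\eta^2f*\nu$. Varying $\nu$ towards $\delta_y$ and using Lemma~\ref{lem:variation}, we find $\widetilde U(y)\leq\int\widetilde U\,d\nu$ for all $y\in\mathcal B$. As $\widetilde U$ is continuous,
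\begin{equation}\label{EL}
\widetilde U(A)=\max_{\mathcal B}\widetilde U\qquad\text{for every }A\in\supp\nu.
\end{equation}
In particular $\int U\,d\nu\leq U(A)+2\eta^2$ for such $A$. Proposition~\ref{prop:large} therefore gives
\begin{equation}\label{peak}
U(A)-U(y)\geq c_1\min\{1,|A-y|\}^2-C\eta^2\qquad(A\in\supp\nu,\ y\in\R^3).
\end{equation}

\step{2. The minimizer is a point mass.}
Suppose that $\supp\nu$ contains two distinct points. Taking their midpoint as the origin, we write them as $\pm ae$, with $|e|=1$ and $a>0$. Apply \eqref{peak} with $(A,y)=(ae,-ae)$ and with $(A,y)=(-ae,ae)$, and add. For small $\eta$ this gives $a\leq C\eta$.

Let $\ell\leq1/4$, and let $\eta$ be so small that $a\leq\ell/2$. By \eqref{peak} and the Lipschitz bound of Proposition~\ref{prop:uniform},
\[
U(0)-U(\pm\ell e)\geq U(\pm ae)-U(\pm\ell e)-Ca\geq\tfrac14c_1\ell^2-C\eta.
\]
Hence $\mathcal D(\ell)\geq c_1/2-C\eta/\ell^2$. On the other hand, the origin belongs to $\mathcal B$, so \eqref{EL} gives $2\widetilde U(0)\leq\widetilde U(ae)+\widetilde U(-ae)$. The second derivatives of $f$ are bounded, and therefore $\mathcal D(a)\leq C\eta^2$. Proposition~\ref{prop:small} now yields
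\[
c_1/2\leq C\bigl(\ell^{1/4}+\eta/\ell^2\bigr).
\]
This is false if we first choose $\ell$ and then $\eta$ sufficiently small. These choices do not depend on $n$, $G$ or $\mathcal B$. We set $G_0=\eta$.

\step{3. Conclusion.}
We have shown that $\mathcal F(\nu)\geq S_n(\delta_0)$ for every compactly supported probability measure. By Lemma~\ref{lem:variation}, this extends to all probability measures. Since $f(x)\geq\frac12\min\{1,|x|\}^2$, we obtain \eqref{sums} for all $n\geq1$, with $c_0=\eta^2/4$, on returning to the original units.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Write $b_j=m-\lambda_j(\mu)$, $b_j^G=m-\lambda_j^G$ and $d_n=\sum_{j\leq n}(b_j^G-b_j)$. By Theorem~\ref{thm:sums}, $d_*:=\inf_nd_n$ is nonnegative, and it is positive unless $\mu$ is a point charge. The right derivatives $k_j=\Phi'(b_j)$ are nonnegative and nonincreasing in $j$. Convexity and summation by parts give
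\[
\sum_{j\leq n}\bigl(\Phi(b_j^G)-\Phi(b_j)\bigr)\geq\sum_{j<n}(k_j-k_{j+1})d_j+k_nd_n\geq k_1d_*.
\]
For $\Phi(t)=t^s$ we have $k_1>0$. By \eqref{sommerfeld}, $b_j^G$ is comparable to $j^{-2/3}$, so the atomic series converges exactly when $s>3/2$. It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We use the notation of Section~\ref{sec:all}. Suppose that $\mu$ is not a point charge, so that $g>0$ by \eqref{AQ}. Put $b=1-\gamma$ and $b'=(b+b_3^G)/2$. Then
\[
b_3^G<b'<b,\qquad b_1^G=b_2^G=b,\qquad b_1=b_2=b-g.
\]
By Proposition~\ref{prop:excited}, there is $g_0\in(0,b-b')$, depending only on $G$, such that $g\leq g_0$ implies $b_3\leq b'$. Let $s\geq q+5$.

If $g\geq g_0$, Lemma~\ref{lem:resolvent}(ii) gives $\sum_jb_j^s\leq C(b-g_0)^{s-4}$. This is less than $2b^s$ for large $s$.

If $g\leq g_0$, then convexity, Proposition~\ref{prop:excited} and Lemma~\ref{lem:resolvent}(ii) give
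\[
\sum_j\bigl(b_j^s-(b_j^G)^s\bigr)\leq s\sum_jb_j^{s-1}(b_j-b_j^G)
\leq sg\bigl(-2(b-g_0)^{s-1}+C(b')^{s-q-5}\bigr).
\]
Since $b'<b-g_0$, the right side is negative for large $s$. In both cases the threshold for $s$ depends only on $G$.
\end{proof}

\begin{remark}\label{rem:open}
Two questions remain open here: whether $\sum_{j\leq n}\lambda_j(\mu)\geq\sum_{j\leq n}\lambda_j^G$ when $n\geq3$ and $G_0<G\leq1$, and whether \eqref{moments} holds at $G=1$. A positive answer to the first would give \eqref{moments} for all $G\leq1$ and $s>3/2$. In our argument, smallness of $G$ is what allows the ranges of separation covered by Propositions~\ref{prop:large} and~\ref{prop:small} to overlap.
\end{remark}

\appendix
\section{Two lemmas on the resolvent}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:variation}]
For continuity we work in the original units with $m=1$. By \eqref{hardy}, $\|V_\mu R_0\|\leq2G\leq1/2$. So $H_\mu^{-1}:L^2\to H^1$ is bounded uniformly in $\mu$. For $\|f\|=1$,
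\[
\langle f,(H_\mu^{-1}-H_{\mu'}^{-1})f\rangle=\int\langle H_\mu^{-1}f,r_y^{-1}H_{\mu'}^{-1}f\rangle\,d(\mu-\mu')(y).
\]
By \eqref{hardy} and $|r_y^{-1}-r_z^{-1}|\leq|y-z|/(r_yr_z)$, the integrand is bounded and Lipschitz in $y$, with universal constants. Thus $\|H_\mu^{-1}-H_{\mu'}^{-1}\|$ is controlled by the bounded-Lipschitz distance, which metrizes narrow convergence. The numbers $1/\lambda_j(\mu)$ are the largest eigenvalues of $H_\mu^{-1}$, so they are continuous by the min-max principle.

We return to Bohr units. The operators associated with $(1-t)\nu+t\delta_y$ form an analytic family of type (A) on $H^1$, with derivative $v-r_y^{-1}$. At $t=0$, the slopes of the branches issuing from an eigenvalue are the eigenvalues of the compression of $v-r_y^{-1}$ to its eigenspace \cite[Chapter~VII]{Kato}. If $k$ of the functions $\psi_1,\dots,\psi_n$ lie in that eigenspace, it contributes the $k$ smallest slopes to the right derivative of $S_n$. Their sum is at most the trace of the compression over any $k$ orthonormal vectors. Hence the right derivative is at most
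\[
\sum_{j\leq n}\langle\psi_j,(v-r_y^{-1})\psi_j\rangle=\int U\,d\nu-U(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resolvent}]
(i) Let $K=V_\mu^{1/2}R_0V_\mu^{1/2}$. By \eqref{twocenter} at $E=0$, for $\psi,\psi'\in C_c^\infty$,
\begin{align*}
|\langle V_\mu\psi,R_0V_\mu\psi'\rangle|
&\leq G\iint\|V_A^{1/2}\psi\|\,\|V_B^{1/2}\psi'\|\,d\bar\mu(A)\,d\bar\mu(B)\\
&\leq G\|V_\mu^{1/2}\psi\|\,\|V_\mu^{1/2}\psi'\|.
\end{align*}
Hence $\|K\|\leq G<1$. The claim follows from \eqref{hardy} and the Birman--Schwinger formula
\begin{equation}\label{BS}
H_\mu^{-1}=R_0+R_0V_\mu^{1/2}(I-K)^{-1}V_\mu^{1/2}R_0.
\end{equation}

(ii) Since $R_0\leq I$, formula \eqref{BS} gives $H_\mu^{-1}-I\leq(1-G)^{-1}R_0V_\mu R_0$. In terms of Schatten norms, the triangle inequality and translation invariance give
\[
\|R_0V_\mu R_0\|_{\mathfrak S_4}\leq\|V_0^{1/2}R_0\|_{\mathfrak S_8}^2.
\]
The right side is finite by the Kato--Seiler--Simon inequality \cite[Theorem~4.1]{Simon}, because $V_0^{1/2}\in L^4+L^8$ and $(1+p^2)^{-1/2}\in L^4\cap L^8$. As $b_j\leq1/\lambda_j(\mu)-1$, the claim follows from the min-max principle.

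(iii) Take $\mu=G\delta_0$ and $M=\max\{1,|x|^{-1}\}$. The operator $M^zKM^{-z}$ has norm at most $G$ for $\operatorname{Re}z=0$. For $\operatorname{Re}z=1/2$ it has norm at most $3$, because $M^{1/2}V_0^{1/2}\leq1+|x|^{-1}$ and $M^{-1/2}V_0^{1/2}\leq1$. By the three-lines theorem, $\|M^\vartheta KM^{-\vartheta}\|<1$ for some $\vartheta\in(0,1/2)$.

Now $V_0^{1/2}H_0^{-1}=(I-K)^{-1}V_0^{1/2}R_0$, and $M^\vartheta V_0^{1/2}R_0$ is bounded. The Neumann series shows that $M^\vartheta V_0^{1/2}H_0^{-1}$ is bounded on $L^2$. Since $M^{-\vartheta}V_0^{1/2}\leq|x|^{-1/2+\vartheta}$, the dual of \eqref{hardy} implies that $V_0H_0^{-1}$ maps $L^2$ boundedly into $H^{-1/2+\vartheta}$. The identity $H_0^{-1}=R_0+R_0V_0H_0^{-1}$ completes the proof.
\end{proof}

\end{document}
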